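\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Quantum battery of interacting spins:\\ extensive ergotropy from thermal noise in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum battery is useful to the extent that its energy can be recovered as work. We consider a chain of $N$ spins with nearest-neighbor hopping, charged through one thermally damped cavity mode. Numerical work on short chains has shown that this incoherent source produces ergotropy. We determine the steady state for every $N$ and prove that it is reached in a time polynomial in $N$, at any nonzero couplings and without truncating or eliminating the cavity. Without hopping, the ergotropy of an initially empty battery stays bounded as $N$ grows. With any nonzero hopping it equals $Nw+O(\sqrt N)$, where $w>0$ is given explicitly. The density $w$ increases with the hopping strength and is analytic across the ground-state quantum phase transition. The charging time remains polynomial in the presence of onsite disorder, and the averaged steady-state energy and ergotropy are nondecreasing in the disorder strength $W>0$.
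\end{abstract}

\maketitle

\section{Introduction}

A quantum battery (QB) holds energy in a quantum system until it is needed \cite{Alicki}. The part of this energy that a cyclic unitary operation can extract is the ergotropy \cite{Allahverdyan}. For a QB of $N$ cells, the two basic questions are how the ergotropy grows with $N$ and how long the charging takes.

A cavity mode shared by all cells is a standard charger \cite{Ferraro}. When the charger is fed only by thermal noise, a single spin gains energy but no ergotropy \cite{Farina}. Zhao, Dou, and Zhao \cite{Zhao} found numerically that a short spin chain does gain ergotropy. They also observed an enhancement by nearest-neighbor hopping, which they related to a ground-state quantum phase transition (QPT). Related cavity-chain batteries were studied numerically in Refs.~\cite{Dou,Sun}, and collectively damped Ising batteries in Ref.~\cite{Khoudiri}.

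Analytical results exist in several neighboring settings. For noninteracting spins in a common bath the ergotropy is known in closed form \cite{Cakmak,Ahmadi}. For an initially empty QB at fixed temperature, it saturates as $N\to\infty$. Barra \cite{Barra} showed that a conserved quantity other than the energy can make the steady state active, with two interacting qubits as an example. Grazi \emph{et al.} \cite{Grazi} obtained an extensive ergotropy for the XX chain. Their result uses a separate zero-temperature bath on every spin and vanishes below the critical hopping.

Less is known about the relaxation of an interacting chain that is damped only collectively. For inverse-distance exchange, de Moraes Neto \emph{et al.} \cite{Neto} recently proved that reflection parity is the only conserved quantity and obtained parity-projected product steady states. Their spectral separation holds at fixed $N$. Reflection is also the only obstruction to the global control of a uniform chain \cite{Hu}. General hypocoercive estimates for Lindblad equations were developed in Refs.~\cite{Fang,Li}. Polynomial mixing times are known for spatially repeated local noise \cite{Noise} and for a hopping chain damped at its boundary \cite{Montana}. These results give no bound on the size dependence for a chain in a cavity. There no spin is damped directly, and the collective coupling destroys the free-fermion structure.

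Here we treat the thermal charging model of Ref.~\cite{Zhao} for all $N$. Theorem~\ref{th:mix} gives the steady state together with an inverse-polynomial convergence rate, with or without disorder. Theorem~\ref{th:erg} shows that one noisy mode then produces an extensive ergotropy at every nonzero hopping. To our knowledge, these are the first proofs of either property for an interacting QB charged through a single thermal mode. The main new ingredient is Lemma~\ref{lem:spin}, a quantitative form of the statement that parity is the only conserved quantity.

Section~\ref{sec:model} defines the model. Section~\ref{sec:charging} gives the energy and ergotropy without and with hopping. Section~\ref{sec:time} proves the bound on the charging time and treats disorder. Section~\ref{sec:end} concludes.

\section{Model}\label{sec:model}

The QB is an open chain of $N\ge2$ spins in a cavity:
\begin{align}
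H_S&=H_A+H_B+H_I,\qquad H_A=\omega_cc^\dag c,\qquad H_I=g(S_+c+S_-c^\dag),\\
H_B&=F+JK,\qquad F=\sum_{i=1}^N\omega_in_i,\qquad K=\sum_{i=1}^{N-1}k_i .
\end{align}
Here $n_i=\sigma_+^i\sigma_-^i$, $k_i=\sigma_+^i\sigma_-^{i+1}+\mathrm{h.c.}$, and $S_\pm=\sum_i\sigma_\pm^i$. We call the chain uniform if all $\omega_i=\omega_a>0$. In general we only assume $|\omega_i|\le\omega_{\max}$. Thermal charging is described by
\begin{equation}\label{eq:master}
\dot\rho_S=-i[H_S,\rho_S]+\kappa(n_B+1)L_c[\rho_S]+\kappa n_BL_{c^\dag}[\rho_S],
\end{equation}
with $L_c[\rho]=c\rho c^\dag-\frac12\{c^\dag c,\rho\}$, $g\neq0$, and $\kappa,n_B>0$. The cavity starts in its vacuum. In the charging protocol the QB starts in its ground state, but both theorems allow any initial state $\rho_B(0)$.

Equation~\eqref{eq:master} is a local master equation: the noise has the same occupation $n_B$ at all transition frequencies. Such a source is not in equilibrium with $H_S$ and can supply work \cite{Barra,Levy}. Our results concern this equation and do not imply cyclic work extraction from an equilibrium bath.

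Let $\rho_B=\tr_A\rho_S$, $E_B=\tr(H_B\rho_B)$, and let $E_G$ be the ground-state energy of $H_B$. The stored energy, ergotropy, and efficiency are
\begin{equation}\label{eq:erg}
\Delta E=E_B-E_G,\qquad
\varepsilon_B=\max_U\tr[(H_B-U^\dag H_BU)\rho_B],\qquad
R_B=\frac{\varepsilon_B}{\Delta E}.
\end{equation}
Equivalently, $\varepsilon_B=E_B-\sum_nr_ne_n$, where $r_1\ge r_2\ge\cdots$ and $e_1\le e_2\le\cdots$ are the eigenvalues of $\rho_B$ and $H_B$ \cite{Allahverdyan}.

We use the abbreviations
\begin{equation}
q=\frac{n_B}{n_B+1},\qquad p=\frac{n_B}{2n_B+1}<\frac12,\qquad u=p^2+(1-p)^2<1,\qquad \nu=\lfloor N/2\rfloor .
\end{equation}
Let $M=\sum_in_i$. The Hamiltonian conserves $Q=c^\dag c+M$, and the dissipator annihilates $\tau=(1-q)q^{c^\dag c}$. Therefore
\begin{equation}
\rho_*=\tau\otimes\rho_p\propto q^Q,\qquad \rho_p=p^M(1-p)^{N-M},
\end{equation}
is stationary. This is the mechanism of Ref.~\cite{Barra}.

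Let $\Pi$ be the reflection $i\mapsto N+1-i$. We measure the asymmetry of the chain by $\alpha\ge0$, where
\begin{equation}
\alpha^2=\frac1N\sum_i(\omega_i-\omega_{N+1-i})^2 .
\end{equation}
If $\alpha=0$, then $\Pi$ is conserved. Each mirror pair contributes a factor $u$ to $\tr(\rho_p\Pi)$. As in Ref.~\cite{Neto}, we thus obtain two more stationary states $\tau\otimes\rho_\pm$, with
\begin{equation}
\rho_\pm=\frac{\rho_p(1\pm\Pi)}{1\pm u^\nu}.
\end{equation}

The Jordan--Wigner fermions $\psi_i=\prod_{j<i}(1-2n_j)\,\sigma_-^i$ give $K=\sum_{ij}h_{ij}\psi_i^\dag\psi_j$ with $h_{ij}=\delta_{|i-j|,1}$ \cite{Lieb}. The one-particle energies $\epsilon_k$ of $H_B$ obey $|\epsilon_k|\le\Lambda=\omega_{\max}+2|J|$. For the uniform chain,
\begin{equation}
\epsilon_k=\epsilon(\theta_k),\qquad \epsilon(\theta)=\omega_a+2J\cos\theta,\qquad \theta_k=\frac{\pi k}{N+1},\qquad k=1,\dots,N.
\end{equation}

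Throughout, $C$ denotes a positive constant that may change from line to line. It may depend on $\omega_a,\omega_{\max},\omega_c,J,g,\kappa,n_B$, but not on $N$, the initial state, or the individual $\omega_i$. The same holds for the constants in $O(\cdot)$.

\section{Charging properties of the QB}\label{sec:charging}

\subsection{Charging without hopping}

Take the uniform chain with $J=0$, initially empty. The projector $P_{\rm sym}$ on the permutation-symmetric spin states is conserved, so $q^QP_{\rm sym}$ is stationary. Since $\rho_S(0)\le q^QP_{\rm sym}$ and the evolution preserves positivity, this inequality holds at all times. There is one symmetric state for each value of $M$. Hence
\begin{equation}\label{eq:J0}
\varepsilon_B(t)\le\Delta E(t)\le\omega_a\sum_{l,m\ge0}m\,q^{l+m}=\omega_an_B(n_B+1)^2
\end{equation}
for all $N$ and $t$. The ergotropy per spin tends to zero, as it does without a cavity \cite{Ahmadi}.

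\subsection{Charging with hopping}

Hopping breaks the permutation symmetry and changes the steady state completely.

\begin{theorem}\label{th:mix}
Let $J\ne0$. For every $N\ge2$, every $\rho_B(0)$, and all $t\ge0$,
\begin{equation}\label{eq:mix}
\|\rho_S(t)-\tau\otimes\rho_B(\infty)\|_1\le e^{\pi/2}\sqrt{n_B+1}\;p^{-N/2}e^{-\Gamma t},
\end{equation}
where
\begin{equation}\label{eq:ss}
\rho_B(\infty)=
\begin{cases}
\sum_\pm\frac12\tr[(1\pm\Pi)\rho_B(0)]\,\rho_\pm,&\alpha=0,\\
\rho_p,&\alpha>0,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:rate}
\Gamma=\frac1C\times
\begin{cases}
N^{-14},&\text{uniform chain},\\
N^{-18},&\text{any chain with }\alpha=0,\\
\alpha^2N^{-19},&\alpha>0.
\end{cases}
\end{equation}
\end{theorem}

The proof is given in Sec.~\ref{sec:time}. The steady state does not depend on $g$, $\kappa$, or the detuning at fixed $n_B$. We first describe the consequences for a finite uniform chain.

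The ground state fills the modes with $\epsilon_k<0$. Its particle number increases from $m-1$ to $m$ at
\begin{equation}
|J|=J_m=\frac{\omega_a}{2\cos[\pi m/(N+1)]},\qquad m=1,\dots,\nu .
\end{equation}
For $N=3$ and $\omega_a=1$, this is the point $J=1/\sqrt2$ seen in Ref.~\cite{Zhao}. Between crossings, the ground state is even for $J<0$ by the Perron--Frobenius theorem. The unitary $(-1)^{\sum_jjn_j}$ reverses the sign of $J$, and reflection multiplies it by $(-1)^{(N+1)M}$. For $J>0$ the ground-state parity is therefore $(-1)^{(N+1)m}$. This parity selects the steady state $\rho_+$ or $\rho_-$.

To find the energy, we evaluate $\tr(H_B\rho_p\Pi)$ pair by pair. A mirror pair gives $p^2$ instead of $u$ when $n_i$ is inserted. The only hopping term that contributes is the central bond of an even chain, whose pair gives $2p(1-p)$. Thus
\begin{equation}
\tr(H_B\rho_\pm)=\frac{N\omega_ap\pm u^{\nu-1}(2\nu\omega_ap^2+\chi)}{1\pm u^\nu},\qquad
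\chi=\begin{cases}\omega_apu,&N\text{ odd},\\2Jp(1-p),&N\text{ even}.\end{cases}
\end{equation}

Both $\rho_+$ and $\rho_-$ have nonzero ergotropy for every $N\ge3$. Indeed, the one-particle states with even $k$ are odd under $\Pi$. At least one of them has energy $\le\omega_a$, and at least one has energy $\ge\omega_a$. In $\rho_+$ the former is empty while the fully excited state is occupied. In $\rho_-$ the latter is occupied while the vacuum is empty. Neither state is passive.

We now turn to long chains. Let $s(f)=-f\ln f-(1-f)\ln(1-f)$, and define $\beta>0$ and $w$ by
\begin{equation}\label{eq:w}
f(\theta)=\frac1{1+e^{\beta\epsilon(\theta)}},\qquad
\int_0^\pi\frac{d\theta}\pi\,s(f(\theta))=s(p),\qquad
w=\int_0^\pi\frac{d\theta}\pi\,\epsilon(\theta)\,[p-f(\theta)].
\end{equation}
The entropy integral decreases strictly from $\ln2$ to $0$ as $\beta$ grows, so $\beta$ is unique. The ground-state energy is $E_G=Ne_G+O(1)$, where $e_G=0$ for $2|J|\le\omega_a$ and otherwise
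\begin{equation}
e_G=-\frac1\pi\Big[\sqrt{4J^2-\omega_a^2}-\omega_a\arccos\frac{\omega_a}{2|J|}\Big].
\end{equation}

\begin{theorem}\label{th:erg}
For the uniform chain with $J\ne0$, every $\rho_B(0)$, and all $t\ge CN^{15}$,
\begin{equation}
\varepsilon_B(t)=Nw+O(\sqrt N),\qquad \Delta E(t)=N(\omega_ap-e_G)+O(1).
\end{equation}
The density $w$ is positive, strictly increasing in $|J|$, and real analytic in $J$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:erg}, $E_B$ and $\varepsilon_B$ are Lipschitz in the trace norm with constant $CN$. The right side of Eq.~\eqref{eq:mix} is at most $1/N$ for $t\ge CN^{15}$. It therefore suffices to treat $\rho_B(\infty)$. We use a counting argument of the type introduced for independent copies in Ref.~\cite{Alicki}. For later use we allow arbitrary $\omega_i$.

Each term of $H_B$ touches at most two mirror pairs, so $|\tr(H_B\rho_p\Pi)|\le CNu^\nu$. Hence $E_B(\infty)=p\sum_i\omega_i+O(1)$.

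For $x\le N\ln2$, define
\begin{equation}
\mathcal E(x)=\min\Big\{\sum_k\epsilon_kf_k:\ 0\le f_k\le1,\ \sum_ks(f_k)\ge x\Big\}.
\end{equation}
By subadditivity, every state with entropy at least $x$ has energy at least $\mathcal E(x)$. The function $\mathcal E$ is convex and nondecreasing, and it varies by at most $N\Lambda$. Put $x_p=Ns(p)$. Comparison with the chord from $x_p$ to $N\ln2$ gives
\begin{equation}\label{eq:lip}
|\mathcal E(x)-\mathcal E(x_p)|\le\ell\,|x-x_p|,\qquad \ell=\frac{\Lambda}{\ln2-s(p)}.
\end{equation}

The eigenvalues of any state in Eq.~\eqref{eq:ss} have the form $r_n=z_ne^{-I_n}$, where $e^{-I_n}$ are those of $\rho_p$ and $0\le z_n\le2/(1-u)$. With the weights $e^{-I_n}$, the variable $I_n$ has mean $x_p$ and variance $O(N)$. Since $z_n|\ln z_n|$ is bounded,
\begin{equation}\label{eq:conc}
\sum_nr_n\,|\ln(1/r_n)-x_p|\le C\sqrt N .
\end{equation}
In particular the entropy is at least $x_p-C\sqrt N$, so $\sum_nr_ne_n\ge\mathcal E(x_p)-C\sqrt N$.

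For the reverse bound, take a minimizer $(f_k)$ at entropy $x$ and occupy the modes independently with these probabilities. The energy and the log-probability of a configuration have variances at most $CN$, uniformly in $(f_k)$. By Chebyshev's inequality, configurations of total probability at least $1/2$ have energy at most $\mathcal E(x)+C\sqrt N$ and individual probability at most $e^{-x+C\sqrt N}$. There are at least $\frac12e^{x-C\sqrt N}$ of them. Since $n\le1/r_n$, the choice $x=\ln(2/r_n)+C\sqrt N$ gives
\begin{equation}
e_n\le\mathcal E(x_p)+\ell\,|x-x_p|+C\sqrt N .
\end{equation}
If this $x$ exceeds $N\ln2$, the inequality still holds, because $\ell|x-x_p|$ then exceeds the width of the spectrum. Averaging with $r_n$ and using Eq.~\eqref{eq:conc}, we obtain
\begin{equation}\label{eq:general}
\varepsilon_B(\infty)=p\sum_i\omega_i-\mathcal E(x_p)+O(\sqrt N).
\end{equation}

In the uniform chain, the occupations $f(\theta_k)$ define a Gibbs state, which minimizes the energy at its own entropy. By Riemann summation, this entropy is $x_p+O(1)$ and the energy is $N\int_0^\pi\epsilon f\,d\theta/\pi+O(1)$. Equations~\eqref{eq:lip} and \eqref{eq:general} now give $\varepsilon_B(\infty)=Nw+O(\sqrt N)$.

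It remains to establish the properties of $w$. The entropy condition in Eq.~\eqref{eq:w} implies
\begin{equation}
\beta w=\int_0^\pi\frac{d\theta}\pi\Big[p\ln\frac pf+(1-p)\ln\frac{1-p}{1-f}\Big].
\end{equation}
The integrand is a relative entropy, so $w>0$ unless $f\equiv p$, that is, unless $J=0$. Moreover, $w$ is the maximum of $\int\epsilon\,(p-\tilde f)\,d\theta/\pi$ over all profiles $\tilde f$ with mean entropy at least $s(p)$. It is therefore convex and even in $J$. As it vanishes only at $J=0$, it is strictly increasing in $|J|$. Analyticity follows from the implicit function theorem, since the $\beta$ derivative of the entropy integral is $-\beta\int\epsilon^2f(1-f)\,d\theta/\pi\ne0$.
\end{proof}

The variational form also gives $dw/dJ=\int2\cos\theta\,(p-f)\,d\theta/\pi$. Expanding $f$ about $J=0$, where $\beta\omega_a=\ln(1/q)$, we find
\begin{equation}
w=\frac{J^2}{\omega_a}\,\frac{n_B(n_B+1)}{(2n_B+1)^2}\,\ln\Big(1+\frac1{n_B}\Big)+O(J^4).
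\end{equation}
Arbitrarily weak hopping thus replaces the bound \eqref{eq:J0} by linear growth in $N$, and the efficiency tends to $w/(\omega_ap-e_G)>0$.

The QPT at $2|J|=\omega_a$ is not needed for this enhancement. It appears in $\Delta E/N$ through the reference energy $e_G$. The kinks of the ergotropy found for short chains in Ref.~\cite{Zhao} leave no singularity in $w$. In the limit $n_B\to0$ we have $w\to-e_G$, which is the density obtained with local damping in Ref.~\cite{Grazi}.

\section{Charging time and disorder}\label{sec:time}

Let $t_c$ be the earliest time after which $\|\rho_B(t)-\rho_B(\infty)\|_1\le1/N$. This measures the completion of charging, rather than the time of maximal power used in Ref.~\cite{Zhao}. For the uniform chain, Theorem~\ref{th:mix} gives $t_c\le CN^{15}$.

Some growth with $N$ is unavoidable. Equation~\eqref{eq:master} gives $d\langle Q\rangle/dt=\kappa(n_B-\langle c^\dag c\rangle)\le\kappa n_B$. For $0<2|J|\le\omega_a$ the ground state is empty and $0\le H_B\le2\omega_aM$. Starting from it, $\varepsilon_B(t)\le2\omega_a\kappa n_Bt$, so $t_c\ge N/C$ for large $N$.

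We now prove Theorem~\ref{th:mix}. We first reduce it to an inequality for the spins alone, and then prove that inequality.

\subsection{From the cavity to the spins}

We equip operators with the inner product $\langle X,X'\rangle=\tr(\rho_*X^\dag X')$ and write $\|X\|$ for the corresponding norm. The Cauchy--Schwarz inequality gives $\|X\rho_*\|_1\le\|X\|$. We write $\ad_AX=[A,X]$. Let $\mathcal K=\spn\{1,\Pi\}$ if $\alpha=0$, and $\mathcal K=\spn\{1\}$ otherwise.

\begin{lemma}\label{lem:spin}
Let $J\neq0$. For a spin operator $Y$ and a real number $\lambda$, put
\begin{equation}
\zeta=\|[S_+,Y]\|+\|[S_-,Y]\|+\|[H_B,Y]-\lambda Y\|.
\end{equation}
Then $\dist(Y,\mathcal K)\le C\Theta\zeta$. Here $\Theta=N^6$ for the uniform chain, $\Theta=N^8$ for any chain with $\alpha=0$, and $\Theta=N^{17/2}/\alpha$ for $\alpha>0$.
\end{lemma}

We also use Wei's form of the Gearhart--Pr\"uss theorem (Theorem 1.3 of Ref.~\cite{Wei}). If $\mathcal G$ is an m-accretive operator on a Hilbert space, then for all $t\geq0$
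\begin{equation}\label{eq:wei}
\|e^{-t\mathcal G}\|\le e^{\pi/2-t\Psi},\qquad
\Psi=\inf\{\|(\mathcal G-i\lambda)X\|:\ \lambda\in\mathbb R,\ X\in D(\mathcal G),\ \|X\|=1\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Write $\rho_S=X\rho_*$. Using $[H_S,\rho_*]=0$ and $c\rho_*=q\rho_*c$, Eq.~\eqref{eq:master} becomes
\begin{equation}
\dot X=-\mathcal GX,\qquad \mathcal G=\frac\kappa2\,\mathcal N+i\ad_{H_S},\qquad \mathcal N=a_1^\dag a_1+a_2^\dag a_2 ,
\end{equation}
where
\begin{equation}
\begin{aligned}
a_1X&=\sqrt{n_B+1}\,[c,X],&\qquad a_1^\dag X&=\sqrt{n_B+1}\,(c^\dag X-qXc^\dag),\\
a_2X&=\sqrt{n_B}\,[X,c^\dag],& a_2^\dag X&=\sqrt{n_B}\,(q^{-1}Xc-cX).
\end{aligned}
\end{equation}
These maps obey the commutation relations of two independent bosons, with the identity operator as vacuum. This is the known structure of the quantum Ornstein--Uhlenbeck generator \cite{Cipriani}. The completed operator space is the tensor product of their Fock space with the space of spin operators.

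In this representation $\ad_{H_A}=\omega_c(a_1^\dag a_1-a_2^\dag a_2)$. The map $\ad_{H_B}$ commutes with $\mathcal N$ and has norm at most $CN$. Left and right multiplications by $c$ and $c^\dag$ are linear combinations of the $a_j$ and $a_j^\dag$. Hence $\mathcal V=\ad_{H_I}$ is symmetric, changes $\mathcal N$ by $\pm1$, and obeys
\begin{equation}\label{eq:V}
\|\mathcal VX\|\le CN\|(\mathcal N+1)^{1/2}X\|.
\end{equation}
Thus $\mathcal V$ has relative bound zero with respect to $\mathcal N$. It follows that $\mathcal G$ is m-accretive on $D(\mathcal N)$, with the polynomials in $c,c^\dag$ as a core. The bounded map $X\mapsto X\rho_*$ intertwines $-\mathcal G$ with the Lindblad generator on this core, and so it intertwines the two semigroups.

Both $\mathcal G$ and its adjoint annihilate $\mathcal K$. We may therefore apply Eq.~\eqref{eq:wei} on $\mathcal K^\perp$. Take a unit vector $X\perp\mathcal K$ in the domain, and put $G=(\mathcal G-i\lambda)X$ and $\delta=(2\|G\|/\kappa)^{1/2}$. Let $X_l$ and $G_l$ be the components with $\mathcal N=l$. The real part of $\langle X,G\rangle$ gives
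\begin{equation}
\|X-X_0\|^2\le\langle X,\mathcal NX\rangle\le\delta^2 .
\end{equation}
If $\delta>1/2$, then $\|G\|>\kappa/8$, which suffices. Otherwise $\|G\|\le C\delta$, and $Y=X_0$ is a spin operator with $Y\perp\mathcal K$ and $\|Y\|\ge1/2$. The two lowest components of $G$ are
\begin{align}
G_0&=i(\ad_{H_B}-\lambda)Y+i(\mathcal VX_1)_0,\label{eq:G0}\\
G_1&=i\mathcal VY+\big[\tfrac\kappa2+i(\ad_{H_A}+\ad_{H_B}-\lambda)\big]X_1+i(\mathcal VX_2)_1.\label{eq:G1}
\end{align}
Equations~\eqref{eq:V} and \eqref{eq:G0} give $\|[H_B,Y]-\lambda Y\|\le CN\delta$. In particular $|\lambda|\le CN$. Equation~\eqref{eq:G1} then gives $\|\mathcal VY\|\le CN\delta$. Since $\mathcal VY=g[S_+,Y]c+g[S_-,Y]c^\dag$,
\begin{equation}
\|\mathcal VY\|^2=g^2n_B\|[S_+,Y]\|^2+g^2(n_B+1)\|[S_-,Y]\|^2 .
\end{equation}
Hence $\zeta\le CN\delta$, and Lemma~\ref{lem:spin} yields $1/2\le C\Theta N\delta$. We conclude that $\Psi\ge(C\Theta^2N^2)^{-1}$, which is Eq.~\eqref{eq:rate}.

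Finally, $X(0)=\rho_S(0)\rho_*^{-1}$ satisfies
\begin{equation}
\|X(0)\|^2=\tr[\rho_S(0)^2\rho_*^{-1}]\le(n_B+1)p^{-N}.
\end{equation}
Its orthogonal projection on $\mathcal K$, multiplied by $\rho_*$, is $\tau\otimes\rho_B(\infty)$ with $\rho_B(\infty)$ given by Eq.~\eqref{eq:ss}. Applying Eq.~\eqref{eq:wei} to the remainder proves Eq.~\eqref{eq:mix}.
\end{proof}

\subsection{Proof of the spin inequality}

Each commutator with an extensive operator costs a factor $N$, so we can afford only a fixed number of them. We use these to isolate the two ends of the chain. A one-particle estimate then covers the whole interior at once.

\emph{Step 1: three rules.} Put $d(A)=\|[A,Y]\|$. Let $|A|$ be the larger of the operator norms of $A$ and $\rho_p^{-1/2}A\rho_p^{1/2}$. Since $\|Y\|$ is the Hilbert--Schmidt norm of $Y\rho_p^{1/2}$, left and right multiplication by $A$ have norm at most $|A|$. Because $\rho_p$ is a product state, $|A|\le C$ for a bounded operator on a bounded number of sites. For a sum of $O(N)$ such operators, $|A|\le CN$.

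If $|\lambda|\ge2|H_B|+1$, then $\|Y\|\le\zeta$ and there is nothing to prove. We thus assume $|\lambda|\le CN$. The Jacobi identity gives
\begin{align}
d([A,A'])&\le2|A|\,d(A')+2|A'|\,d(A),\label{eq:r1}\\
d([H_B,A])&\le CN\,d(A)+2|A|\,\zeta .\label{eq:r2}
\end{align}
For the second line we used $\ad_{[H_B,A]}=(\ad_{H_B}-\lambda)\ad_A-\ad_A(\ad_{H_B}-\lambda)$.

Put $\mu=\lambda/J$ and $\zeta_K=\|[K,Y]-\mu Y\|$. For $A=\text{const}+\sum_{ij}A_{ij}\psi_i^\dag\psi_j$ there is a better rule:
\begin{equation}\label{eq:r3}
d([K,A])\le C\,d(A)+C|A|\,\zeta_K .
\end{equation}
To prove it, let $A(t)=e^{itK}Ae^{-itK}$. The map $\ad_K$ is self-adjoint, so $\|e^{-it\ad_K}Y-e^{-it\mu}Y\|\le|t|\zeta_K$. Hence $d(A(t))\le d(A)+2|A||t|\zeta_K$. All frequencies of $A(t)$ lie in $[-4,4]$. Choose a fixed Schwartz function $\phi$ with $\int\phi(t)e^{i\Omega t}dt=\Omega$ on that interval. Then $[K,A]=\int\phi(t)A(t)\,dt$, and Eq.~\eqref{eq:r3} follows.

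\emph{Step 2: removing the onsite term.} Let $P=\sum_{i=1}^{N-1}\sigma_+^i\sigma_+^{i+1}$. Direct calculation gives
\begin{equation}
[S_+,K]=\sum_i(\sigma_+^i\sigma_z^{i+1}+\sigma_z^i\sigma_+^{i+1})=-[S_-,P],\qquad
[S_+,[S_+,H_B]]=-4JP .
\end{equation}
Rules \eqref{eq:r1} and \eqref{eq:r2}, applied also to the adjoint identities, yield in turn
\begin{equation}
d([S_\pm,H_B])\le CN\zeta,\qquad d(P),\,d(P^\dag)\le CN^2\zeta,\qquad d([P,P^\dag])\le CN^3\zeta .
\end{equation}
Since $[S_+,S_-]=2M-N$, we have $d(M)\le CN\zeta$. This bounds $d(F)$ for the uniform chain. In general,
\begin{equation}
[S_+,F]=[S_+,H_B]+J[S_-,P],\qquad [S_-,[S_+,F]]=2F-\sum_i\omega_i ,
\end{equation}
so $d(F)\le CN^4\zeta$. Because $|J|\zeta_K\le\zeta+d(F)$, we obtain
\begin{equation}\label{eq:xi}
\xi:=N^4\zeta+N^2\zeta_K\le
\begin{cases}CN^4\zeta,&\text{uniform chain},\\ CN^6\zeta,&\text{in general}.\end{cases}
\end{equation}
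We call $A$ \emph{controlled} if $d(A)\le C\xi$. Steps 3--5 prove
\begin{equation}\label{eq:goal}
\dist(Y,\spn\{1,\Pi\})\le CN^2\xi .
\end{equation}
For $N=2$ this is immediate, since the commutant of $S_\pm$ is $\spn\{1,\Pi\}$ and the dimension is fixed. From now on $N\ge3$.

\emph{Step 3: isolating the ends.} Write $\widehat A=A+\Pi A\Pi$ and $K_2=\sum_{i=1}^{N-2}(\psi_i^\dag\psi_{i+2}+\mathrm{h.c.})$. Only equal and adjacent bonds contribute to $[P,P^\dag]$, and they give
\begin{equation}\label{eq:PP}
[P,P^\dag]=2M-\widehat n_1-(N-1)-K_2 .
\end{equation}
The operator $2M-\widehat n_1+K_2$ has the one-particle matrix $h^2$, so it commutes with $K$. The bulk therefore cancels in the next commutator:
\begin{equation}\label{eq:key}
\tfrac12[K,[P,P^\dag]]=[\widehat n_1,K]=\widehat b,\qquad b=\sigma_+^1\sigma_-^2-\sigma_-^1\sigma_+^2 .
\end{equation}
By Eq.~\eqref{eq:r3}, $d(\widehat b)\le C\xi/N$. By Eq.~\eqref{eq:r1}, the operators $[S_\pm,\widehat b]$ are controlled. By Eq.~\eqref{eq:r3} again, so is
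\begin{equation}\label{eq:Kb}
[K,\widehat b]=2(\widehat n_2-\widehat n_1)-\widehat v,\qquad v=\psi_1^\dag\psi_3+\psi_3^\dag\psi_1 .
\end{equation}

For $N=3$, Eqs.~\eqref{eq:PP} and \eqref{eq:Kb} give $2[P,P^\dag]-[K,\widehat b]=4\widehat n_1-4$. Thus $\widehat n_1$ is controlled, and so are $\sigma_\pm^1+\sigma_\pm^3=\pm[\widehat n_1,S_\pm]$ and $\sigma_\pm^2$. The commutant of these operators is $\spn\{1,\Pi\}$, which proves Eq.~\eqref{eq:goal} for $N=3$.

For $N\ge4$ we claim that $\widehat A$ is controlled for every Pauli product $A$ on sites $1,2$. On these sites $A\mapsto\widehat A$ preserves commutators. By Eq.~\eqref{eq:r1}, a fixed number of commutators among such operators preserves control.

Let $\bm D=\bm\sigma^1\times\bm\sigma^2$. Then $b=-iD_z/2$, and the operators $[S_\pm,\widehat b]$ span $\widehat D_x$ and $\widehat D_y$. From $[D_x,D_y]=2i(\sigma_z^1+\sigma_z^2)$ and its cyclic permutations we obtain all components of $\bm\sigma^1+\bm\sigma^2$. In particular, $M_e=\widehat n_1+\widehat n_2$ is controlled.

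Next we obtain $\widehat n_1$. For $N=4$ we use $[P,P^\dag]-[K,\widehat b]=3\widehat n_1-3$. For $N\ge5$ each term of $\widehat v$ changes $M_e$ by $\pm1$, so $[M_e,[M_e,[K,\widehat b]]]=-\widehat v$. Then $\widehat v$, $\widehat n_2-\widehat n_1$, and $\widehat n_1$ are controlled.

Commuting $\sigma_z^1=2n_1-1$ with $\bm\sigma^1+\bm\sigma^2$ now gives all one-spin operators on sites $1,2$. Finally, $[\sigma_x^1,D_z]=-2i\sigma_z^1\sigma_x^2$, and further commutators with one-spin operators give all nine two-spin products. This proves the claim.

\emph{Step 4: separating the reflection.} Let $\Pi_e$ be the reflection restricted to sites $1,2,N-1,N$. By Schur--Weyl duality on $\mathbb C^4\otimes\mathbb C^4$, the operators on these sites that commute with all the $\widehat A$ form $\spn\{1,\Pi_e\}$. Let $\mathcal P$ be the orthogonal projection on this span, tensored with the identity map on operators of the other sites. The inner product factorizes over sites, and the four-site problem does not depend on $N$. Step 3 therefore implies
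\begin{equation}\label{eq:proj}
\|Y-\mathcal PY\|\le C\xi,\qquad \mathcal PY=Y_1+Y_2\Pi ,
\end{equation}
where $Y_1$ and $Y_2$ act only on sites $3,\dots,N-2$. For $N=4$ they are scalars, and Eq.~\eqref{eq:goal} follows.

For $N\ge5$, write $K=K_e+K_{\rm in}$ with $K_e=\widehat k_1+\widehat k_2$. The term $\widehat k_1$ is controlled by Step 3. The term $\widehat k_2=[M_e,[M_e,K]]$ is controlled by Eqs.~\eqref{eq:r3} and \eqref{eq:r1}. The map $\ad_{K_{\rm in}}$ acts only on sites $3,\dots,N-2$, so it commutes with $\mathcal P$. Hence
\begin{equation}
\|(\ad_K-\mu)\mathcal PY\|\le\|(\ad_{K_{\rm in}}-\mu)Y\|+d(K_e)+2|K_e|\,\|Y-\mathcal PY\|\le C\xi .
\end{equation}

Since $[K,\Pi]=0$, the left side equals $\|T_1+T_2\Pi\|$ with $T_j=(\ad_K-\mu)Y_j$. Both $T_j$ act trivially on sites $1$ and $N$. On this pair, $T_1$ is thus the identity and $T_2\Pi$ is the swap. These two unit vectors have overlap $u$. Also $\|T_2\Pi\|=\|T_2\|$, because $\Pi$ commutes with $\rho_p$. It follows that
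\begin{equation}\label{eq:T}
(1-u)\big(\|T_1\|^2+\|T_2\|^2\big)\le\|T_1+T_2\Pi\|^2\le C\xi^2 .
\end{equation}

\emph{Step 5: the interior.} We show that every spin operator $Y'$ acting trivially on site $N$ obeys
\begin{equation}\label{eq:obs}
\|Y'-\langle1,Y'\rangle\|\le N^2\|(\ad_K-\mu)Y'\| .
\end{equation}
We begin with the one-particle version. If $\varphi\in\mathbb C^N$ has $\varphi_N=0$, then for every real $\mu'$,
\begin{equation}\label{eq:one}
\|\varphi\|\le N^2\|(h-\mu')\varphi\| .
\end{equation}
For $|\mu'|>2$, the distance from $\mu'$ to the spectrum of $h$ is at least $2-2\cos\frac\pi{N+1}\ge N^{-2}$. For $|\mu'|\le2$, put $y=(h-\mu')\varphi$ and solve the recursion from site $N$:
\begin{equation}
\varphi_j=\sum_{i>j}U_{i-j-1}(\mu'/2)\,y_i .
\end{equation}
The Chebyshev polynomials satisfy $|U_l(\mu'/2)|\le l+1$. Young's convolution inequality gives $\|\varphi\|\le\frac12N(N-1)\|y\|$, which proves Eq.~\eqref{eq:one}.

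To lift this bound, we regard operators as fermionic wave functions, in the spirit of Ref.~\cite{Prosen}. Expand
\begin{equation}
Y'=\sum_{l,m}\sum_{\bm i,\bm j}\Phi_{lm}(\bm i;\bm j)\,
{:}\psi_{i_1}^\dag\cdots\psi_{i_l}^\dag\psi_{j_1}\cdots\psi_{j_m}{:}\,,
\end{equation}
where Wick ordering refers to $\rho_p$ and $\Phi_{lm}$ is antisymmetric in each group of indices. Up to sign, the Wick monomials are products over sites of $1$, $\psi_i^\dag$, $\psi_i$, and $n_i-p$. They are orthogonal, and
\begin{equation}
\|Y'\|^2=\sum_{l,m}l!\,m!\,(1-p)^lp^m\|\Phi_{lm}\|^2 ,
\end{equation}
with the Euclidean norm on the right.

Conjugation by $e^{itK}$ is linear in the fermions and preserves $\rho_p$, so it commutes with Wick ordering. Thus $\ad_K$ acts on $\Phi_{lm}$ as the sum of $h$ on each index $i$ and $-h$ on each index $j$. Since $Y'$ is a polynomial in the fermions of sites $1,\dots,N-1$, each $\Phi_{lm}$ vanishes whenever an index equals $N$.

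For $(l,m)\ne(0,0)$, single out one index and diagonalize the Hermitian action on all the others. Each resulting component is a vector $\varphi$ with $\varphi_N=0$, on which $\ad_K-\mu$ acts as $\pm(h-\mu')$ for some real $\mu'$. Applying Eq.~\eqref{eq:one} and summing the squares proves Eq.~\eqref{eq:obs}.

Equations~\eqref{eq:T} and \eqref{eq:obs} place $Y_1$ and $Y_2$ within $CN^2\xi$ of scalars. With Eq.~\eqref{eq:proj}, this proves Eq.~\eqref{eq:goal}. By Eq.~\eqref{eq:xi}, Lemma~\ref{lem:spin} follows in both cases with $\alpha=0$.

\emph{Step 6: broken reflection.} For $\alpha>0$, Eq.~\eqref{eq:goal} gives $Y=y_1+y_2\Pi+Z$ with scalars $y_1,y_2$ and $\|Z\|\le CN^8\zeta$. Therefore
\begin{equation}
|y_2|\,\|[F,\Pi]\|\le d(F)+2|F|\,\|Z\|\le CN^9\zeta .
\end{equation}
The operator $F-\Pi F\Pi=\sum_i(\omega_i-\omega_{N+1-i})n_i$ has zero mean in $\rho_p$. Hence $\|[F,\Pi]\|^2=p(1-p)N\alpha^2$ and $|y_2|\le CN^{17/2}\zeta/\alpha$. Since $\alpha\le2\omega_{\max}$, the same bound holds for $\|Z\|$. This completes the proof of Lemma~\ref{lem:spin}.\hfill$\square$

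\subsection{Onsite disorder}

As in Ref.~\cite{Zhao}, let $\omega_i=\omega_a(1+\delta_i)$, with independent $\delta_i$ uniform on $[-W/2,W/2]$. For $W>0$ we have $\alpha>0$ almost surely. The steady state is then exactly $\rho_p$, whatever the realization and the initial state.

By the law of large numbers, $\alpha^2\to\omega_a^2W^2/6$. Theorem~\ref{th:mix} therefore gives
\begin{equation}
t_c\le CN^{20}/W^2
\end{equation}
with probability tending to one. Localization of the eigenmodes of $H_B$ does not cause an exponential slowdown. This differs from damping at the boundary, where a localized mode can relax exponentially slowly \cite{Montana}.

The ergotropy remains extensive. Consider the Gaussian state with one-particle density matrix $\gamma_{ij}=\int_0^\pi f(\theta)\cos[(i-j)\theta]\,d\theta/\pi$, where $f$ is given by Eq.~\eqref{eq:w}. Each eigenvalue of $\gamma$ is an average of $f$, weighted by the squared Fourier transform of the eigenvector. These weights add up to $N$ at every $\theta$. Concavity of $s$ thus gives $\tr s(\gamma)\ge Ns(p)$, so the energy of this state is an upper bound on $\mathcal E(x_p)$. Equation~\eqref{eq:general} yields, for every realization,
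\begin{equation}
\varepsilon_B(\infty)\ge Nw-\omega_a\Big|\sum_i\delta_i\Big|-C\sqrt N .
\end{equation}
Since $\sum_i\delta_i$ is typically $O(\sqrt N)$, disorder does not reduce the ergotropy density.

There is also an exact statement for every $N$. With the state fixed at $\rho_p$, both $\varepsilon_B$ and $\Delta E$ are maxima of functions linear in $H_B$. At fixed $\delta_i/W$ they are therefore convex in $W$. Their disorder averages are also even in $W$. Hence the averaged steady-state energy and ergotropy are both nondecreasing for $W>0$.

This proves the increase of the energy reported in Ref.~\cite{Zhao}, for $W>0$. It also qualifies the decrease of the ergotropy reported there. In the exact averaged steady state, a decrease can occur only as a jump at $W=0$, where parity conservation is lost and $\rho_\pm$ is replaced by $\rho_p$.

\section{Conclusion}\label{sec:end}

We determined the steady state of a thermally charged cavity spin-chain QB for every chain length and proved that it is reached in polynomial time. Without hopping, the ergotropy of an initially empty QB is bounded in $N$. Any nonzero hopping makes it extensive, with the density given in Eq.~\eqref{eq:w}. This gain comes from the breaking of permutation symmetry and occurs on both sides of the QPT. Onsite disorder removes the remaining reflection symmetry, while the ergotropy stays extensive and the charging time stays polynomial.

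We do not expect the exponents in Eq.~\eqref{eq:rate} to be sharp. For the uniform chain below the QPT, the charging time lies between orders $N$ and $N^{15}$, and its true scaling remains open. Coherent charging does not conserve $Q$ and is not covered by our argument.

\end{document}
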